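\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[all]{xy}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oF}{\overline{\mathbb{F}}}
\newcommand{\oQ}{\overline{\mathbb{Q}}}
\newcommand{\oZ}{\overline{\mathbb{Z}}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\Imm}{\mathrm{Im}\,}
\newcommand{\Rep}{\mathrm{Rep}\,}
\newcommand{\Ah}{\mathcal{A}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Eh}{\mathcal{E}}
\newcommand{\Fh}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Th}{\mathcal{T}}
\newcommand{\Yh}{\mathcal{Y}}
\newcommand{\emm}{\mathfrak{m}}
\newcommand{\eo}{\mathfrak{o}}
\newcommand{\eB}{\mathfrak{B}}
\newcommand{\eX}{\mathfrak{X}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
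\newtheorem{defn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{proof}{\noindent {\bf Proof}}{\mbox{}\hspace*{\fill}$\Box$\medskip}

\begin{document}
\title{On Cramer's rule and Tannaka duality for vector bundles on $p$-adic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{DW1} Deninger and Werner attached representations of the fundamental group to those vector bundles on a $p$-adic curve which have strongly semistable reduction of degree zero, or acquire it on a covering. Such bundles form categories $\eB^s$ and $\eB^{ps}$. In \cite{DW2} they proved that both categories are abelian (Corollary 10), because they are closed under subbundles and quotient bundles of degree zero (Theorem 9). They also showed that the Tannaka dual of the polystable part of $\eB^{ps}$ has the \'etale fundamental group as its group of components (Theorem 16). This note gives simpler proofs of the three statements, which are corollary \ref{abelian}, theorem \ref{sub} and theorem \ref{components} below.

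The argument in \cite{DW2} changes the model twice by Raynaud--Gruson flattening, descends the blowing-ups to $\oZ_p$, and passes to a noetherian base in order to compare degrees on the two fibres. To conclude that the categories are abelian it also needs their objects to be semistable, for which it appeals to Theorems 13 and 17 of \cite{DW1}. The later papers \cite{DW3} and \cite{Ka} quote the result, and we are not aware of a different proof.

We reverse the order and treat kernels first, on any one model with reduced special fibre which carries the given bundles. There a non-zero section is a constant times a section without zeros. For a morphism $f$ of rank $r$ we apply this to $\Lambda^r f$. Locally, one $r \times r$ minor of $f$ then divides all the others, so that kernel and image are vector bundles by Cramer's rule. This shows that the categories are abelian, without flattening, without comparing degrees on the two fibres, and without knowing that the objects are semistable. The inputs are the reduced fibre theorem, finiteness of cohomology and the theorem of Lange and Stuhler for smooth curves, all of which already underlie \cite{DW1}. A compactness argument in the Jacobian then exhibits every subbundle of degree zero as a kernel, and gives semistability as well. Finally, the group of components is found by looking at a trace form. This replaces Weil's theorem on bundles satisfying a polynomial equation, which is used in \cite{DW2} and again in \cite{BP}.

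Several ideas are borrowed. Over a field, the absence of zeros of sections and the constancy of ranks are familiar from \cite{No} and \cite{DPS}. The compactness argument goes back to Coleman \cite{Co}, whose result is applied to line bundles in \cite{DW1}. Producing coverings from algebras in a Tannakian category is Nori's method \cite{No}. See also \cite{EHS} for direct images in this setting and \cite{BK}, Lemma 40 for components of holonomy groups.

\section{Vector bundles on curves over $\oF_p$}
\label{sec:2}

Let $k = \oF_p$ and let $Z$ be a proper curve over $k$, i.e. a proper $k$-scheme of pure dimension one.

\begin{defn}
A vector bundle on $Z$ is strongly semistable of degree zero if, on the normalization of each reduced irreducible component of $Z$, the bundle and all its Frobenius pullbacks are semistable of degree zero.
\end{defn}

The normalized components and the bundles on them are defined over a finite field. Hence the theorem of Lange and Stuhler \cite{LS} for smooth projective curves over finite fields takes the following form.

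\begin{prop}[Lange--Stuhler]
\label{LS}
A vector bundle $V$ on $Z$ is strongly semistable of degree zero if and only if each irreducible component of $Z$ is the image of a morphism $C \to Z$ from a connected smooth projective $k$-curve on which $V$ becomes trivial.
\end{prop}

Taking a compositum of function fields, we can use the same curves $C$ for finitely many bundles. It follows that the property is preserved by direct sums, tensor products, duals and exterior powers, and by pullback along morphisms of proper $k$-curves.

\begin{lemma}
\label{special}
Let $V$ and $W$ be strongly semistable of degree zero on $Z$.\\
{\bf a} \quad If $Z$ is reduced and connected, a non-zero section of $V$ has no zeros.\\
{\bf b} \quad Let $0 \to V' \to V \to V'' \to 0$ be an exact sequence of vector bundles. If there is a homomorphism $\det V'' \to W$ without zeros, then $V'$ and $V''$ are strongly semistable of degree zero.
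\end{lemma}

\begin{proof}
{\bf a} \quad The section is constant on each curve $C$ of proposition \ref{LS}. So on an irreducible component of $Z$ it vanishes at every point or at none. By connectedness the same alternative holds on $Z$. As $Z$ is reduced, only the zero section vanishes at every point.\\
{\bf b} \quad Pull everything back to a curve $C$ on which $V$ and $W$ are trivial. Then $\deg V'' \le 0$. Choose $r = \rk V''$ constant sections of $V$ which map to a basis of one fibre of $V''$. The determinant of the resulting map $\Oh^r \to V''$ is a non-zero section of a line bundle of degree $\le 0$, so it has no zeros. Therefore $V'' \cong \Oh^r$ and $V' \cong V / \Oh^r$ are trivial on $C$.
\end{proof}

\section{Vector bundles on models of $p$-adic curves}
\label{sec:3}

Curves over $\oQ_p$ are assumed to be connected, smooth and projective. A model of such a curve $X$ is a proper, flat and finitely presented $\oZ_p$-scheme $\eX$ with generic fibre $X$. Let $\eo$ be the valuation ring of $\C_p$ and $\emm$ its maximal ideal, so that $\eo / \emm = k$. Subscripts denote base change. The scheme $\eX_{\eo}$ is integral, being flat over $\eo$ with integral generic fibre.

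\begin{defn}
A vector bundle $\Eh$ on $\eX_{\eo}$ is admissible if $\Eh_k$ is strongly semistable of degree zero. A vector bundle on $X_{\C_p}$ belongs to $\eB^s = \eB^s_X$ if it extends to an admissible bundle for some model of $X$. It belongs to $\eB^{ps} = \eB^{ps}_X$ if its pullback along some finite morphism of curves $Y \to X$ over $\oQ_p$ belongs to $\eB^s_Y$. Both are full subcategories of the category of vector bundles on $X_{\C_p}$.
\end{defn}

These are the categories of \cite{DW2}. Let us call a model {\it good} if its special fibre is reduced and connected. We recall two standard facts about models.

\medskip
\noindent (A) \quad {\it Given finitely many finite morphisms of curves $Y \to X_i$ and models $\eX_i$ of $X_i$, there is a good model $\Yh$ of $Y$ such that they extend to morphisms $\Yh \to \eX_i$.}

Indeed, the data descend to a finite extension of $\Q_p$, and the closure of the graph in the product of the $\eX_i$ with any model of $Y$ gives a model to which the morphisms extend. Every model is dominated by one with reduced special fibre. This is the reduced fibre theorem \cite{BLR}; it also follows from semistable reduction, see \cite{DW1}, Corollary 3. The special fibre is connected by Zariski's connectedness theorem.

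\medskip
\noindent (B) \quad {\it For a vector bundle $\Eh$ on $\eX_{\eo}$ with generic fibre $E$, the $\eo$-module $\Gamma (\eX_{\eo} , \Eh)$ is free of finite rank, and $\Gamma (\eX_{\eo} , \Eh) \otimes_{\eo} \C_p = \Gamma (X_{\C_p} , E)$.}

Indeed, the cohomology of $\Eh$ is computed, compatibly with base change, by a bounded complex of free $\eo$-modules of finite rank (\cite{St}, Tag 0B91). Over a valuation ring, finitely generated torsion-free modules are free. So the kernels of the differentials are direct summands, and the torsion-free module $\Gamma (\eX_{\eo} , \Eh)$ is finitely generated, hence free.

\begin{prop}
\label{sections}
Let $\eX$ be a good model and $\Eh$ an admissible bundle on $\eX_{\eo}$. Every non-zero section of the generic fibre of $\Eh$ has the form $as$, where $a \in \C_p^*$ and $s$ is a section of $\Eh$ without zeros.
\end{prop}

\begin{proof}
Put $\Gamma = \Gamma (\eX_{\eo} , \Eh)$. Dividing the given section by its largest coordinate with respect to a basis of $\Gamma$, we get a section $s \in \Gamma \setminus \emm \Gamma$. Suppose that $s_k = 0$. Since finitely generated ideals of $\eo$ are principal, $s$ is then divisible by one and the same $c \in \emm$ on all members of a finite affine cover. The quotients glue by flatness, which contradicts $s \notin \emm \Gamma$. Hence $s_k \neq 0$, and $s$ has no zeros on $\eX_k$ by lemma \ref{special}\,a. But $\eX_{\eo}$ is proper over $\eo$, so each of its non-empty closed subsets meets $\eX_k$.
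\end{proof}

\begin{theorem}
\label{kernel}
Let $\eX$ be a good model and $f : \Eh \to \Fh$ a homomorphism of admissible bundles on $\eX_{\eo}$. Then the sheaves $\Ker f$ and $\Imm f$ are admissible vector bundles, and $f$ has constant rank on $X_{\C_p}$.
\end{theorem}

\begin{proof}
Let $r$ be the rank of $f$ at the generic point. By proposition \ref{sections} for the admissible bundle $(\Lambda^r \Eh)^* \otimes \Lambda^r \Fh$ we have
\[
\Lambda^r f = a \varphi \; , \quad \mbox{where $a \in \C_p^*$ and $\varphi : \Lambda^r \Eh \to \Lambda^r \Fh$ has no zeros.}
\]
In particular $f$ has rank $r$ at every point of $X_{\C_p}$.

On a small affine neighbourhood $\mathrm{spec}\, R$ of any point of $\eX_{\eo}$, the map $f$ is a matrix whose $r \times r$ minors lie in $aR$, and one of these minors, say $\delta$, is $a$ times a unit. The $r$ columns occurring in $\delta$ form a basis of the column space over the quotient field of $R$. By Cramer's rule, the coordinates of any other column in this basis are, up to sign, $r \times r$ minors divided by $\delta$. So they lie in $R$, and these $r$ columns are an $R$-basis of the image. Hence
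\[
0 \longrightarrow \Ker f \longrightarrow \Eh \longrightarrow \Imm f \longrightarrow 0
\]
is an exact sequence of vector bundles.

The map $\Lambda^r f$ factors through the surjection $\Lambda^r \Eh \to \det (\Imm f)$. So does $\varphi$, because $\Lambda^r \Fh$ is torsion-free. We obtain a homomorphism $\det (\Imm f) \to \Lambda^r \Fh$ without zeros, and lemma \ref{special}\,b applies to the special fibre of the sequence.
\end{proof}

Fix a point $x \in X (\C_p)$ and write $\omega_x (E) = E_x$ for the fibre of $E$ at $x$.

\begin{cor}
\label{abelian}
The categories $\eB^s$ and $\eB^{ps}$ are closed under direct sums, tensor products, duals and pullbacks along finite morphisms of curves. Their morphisms have constant rank, with kernel and cokernel in the same category. In particular $\eB^s$ and $\eB^{ps}$ are abelian, and they are neutral Tannakian over $\C_p$ with fibre functor $\omega_x$.
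\end{cor}

\begin{proof}
By (A) and section \ref{sec:2}, pullbacks preserve $\eB^s$, and any two objects of $\eB^s$ extend to admissible bundles on one good model. This settles sums, tensor products and duals. By (B), a morphism between them extends after multiplication by a power of $p$, so theorem \ref{kernel} gives the claims on its rank and its kernel. The cokernel is dual to the kernel of the dual morphism.

Two objects of $\eB^{ps}$ pull back to $\eB^s_Y$ for a common finite morphism $Y \to X$, which we can choose to factor through any given one. As $Y \to X$ is faithfully flat, the claims for $\eB^{ps}$ follow. Finally, $\omega_x$ is an exact tensor functor, and it is faithful because ranks are constant.
\end{proof}

To pass from kernels to arbitrary subbundles of degree zero we use a variant of Coleman's observation that the quotient of an abelian variety over $\C_p$ by an open subgroup is a torsion group.

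\begin{lemma}
\label{line}
Let $\eX$ be a good model and $L$ a line bundle of degree zero on $X_{\C_p}$. Then some power $L^{N}$ with $N \ge 1$ extends to a line bundle on $\eX_{\eo}$ with trivial special fibre.
\end{lemma}

\begin{proof}
Let $J$ be the Jacobian of $X$, of dimension $g$, and let $U \subset J (\C_p)$ be the subgroup of classes having such an extension. Choose a smooth point $z \in \eX (k)$. The points of $X (\C_p) = \eX (\eo)$ reducing to $z$ form a $p$-adically open set $B$, which is non-empty by Hensel's lemma. Each of them defines a relative Cartier divisor on $\eX_{\eo}$ with special fibre $z$. Thus, for fixed $Q \in B$, the surjective morphism
\[
X^g_{\C_p} \longrightarrow J_{\C_p} \; , \quad (P_1 , \ldots , P_g) \longmapsto \textstyle\sum_i (P_i - Q)
\]
maps $B^g$ into $U$. It is generically \'etale, hence \'etale at some point of the Zariski dense set $B^g$. By the inverse function theorem $U$ has an interior point, so it is open.

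Since $J (\oQ_p)$ is dense in $J (\C_p)$, the class of $L$ is congruent modulo $U$ to a point of $J (K)$, for some finite extension $K$ of $\Q_p$ over which $J$ is defined. The compact group $J (K)$ has finite image in the discrete group $J (\C_p) / U$. Hence $L$ has finite order modulo $U$.
\end{proof}

\begin{theorem}
\label{sub}
Every bundle $E$ in $\eB^s$ (respectively $\eB^{ps}$) is semistable of degree zero. All its subbundles and quotient bundles of degree zero belong to $\eB^s$ (respectively $\eB^{ps}$).
\end{theorem}

\begin{proof}
Pullback along a finite morphism multiplies all degrees by a positive integer, so we may assume that $E$ is in $\eB^s$. Let $F \subset E$ be a subbundle of rank $r \ge 1$ and degree $d \ge 0$. The subsheaf $L = (\det F) (-d \cdot x)$ of $\Lambda^r E$ has degree zero, so $L^N$ is in $\eB^s$ for some $N \ge 1$ by lemma \ref{line}. The inclusion $L^N \to (\Lambda^r E)^{\otimes N}$ has constant rank by corollary \ref{abelian}. Hence it does not vanish at $x$, which forces $d = 0$. The same applies to $E^*$, so $E$ is semistable of degree zero.

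Now $L = \det F$, and the homomorphism
\begin{align*}
E \otimes L^N & \longrightarrow \Lambda^{r+1} E \otimes (\Lambda^r E)^{\otimes (N-1)} \; , \\
v \otimes l_1 \otimes \cdots \otimes l_N & \longmapsto (v \wedge l_1) \otimes l_2 \otimes \cdots \otimes l_N
\end{align*}
is a morphism in $\eB^s$ with kernel $F \otimes L^N$. By corollary \ref{abelian}, the bundles $F$ and $E/F$ belong to $\eB^s$. Every quotient bundle of degree zero has a kernel of degree zero, so the proof is complete.
\end{proof}

Note that no change of model was needed. If $E$ extends to an admissible bundle on a good model, then by lemma \ref{line} and theorem \ref{kernel} so do $F$ and $E/F$, on the same model.

\section{Tannaka duals and \'etale coverings}
\label{sec:4}

Let $\Th^{ss}$ and $\Th^{ss}_{\red}$ be the categories of semistable and of polystable bundles of degree zero on $X_{\C_p}$, and put $\eB^{ps}_{\red} = \eB^{ps} \cap \Th^{ss}_{\red}$. As in \cite{DW2} we use the following classical facts in characteristic zero. The category $\Th^{ss}$ is neutral Tannakian with fibre functor $\omega_x$. Its semisimple objects are the polystable bundles, and these are closed under tensor products and duals. A bundle is semistable (respectively polystable) if and only if its pullback along a given finite morphism of curves is. See \cite{HL}, 3.1.4, 3.2.2, 3.2.3 and 3.2.11.

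By corollary \ref{abelian} and theorem \ref{sub}, each of $\Th^{ss} , \Th^{ss}_{\red} , \eB^{ps} , \eB^{ps}_{\red}$ is a full Tannakian subcategory of $\Th^{ss}$ closed under subobjects. The inclusions among them therefore induce faithfully flat morphisms between their Tannaka duals $G^{ss} , G^{ss}_{\red} , G^{ps} , G^{ps}_{\red}$, see \cite{DM}, Proposition 2.21.

Write $\Ch_X$ for one of the four categories and $G_X$ for its Tannaka dual. From now on coverings are finite and \'etale, and Galois coverings are connected. We identify the coverings of $X$ with those of $X_{\C_p}$, by \cite{SGA1}, X, 1.8.

\begin{lemma}
\label{push}
For every covering $\beta : Y \to X$ the bundle $\beta_* \Oh$ is in $\Ch_X$. For a Galois covering $\alpha : X' \to X$, a bundle $E'$ on $X'_{\C_p}$ is in $\Ch_{X'}$ if and only if $\alpha_* E'$ is in $\Ch_X$.
\end{lemma}

\begin{proof}
A bundle $E$ is in $\Ch_X$ if and only if $\alpha^* E$ is in $\Ch_{X'}$. Now $\beta_* \Oh$ becomes trivial on a Galois covering which splits $Y$, and $\alpha^* \alpha_* E'$ is the direct sum of the $\sigma^* E'$ for $\sigma \in \Gal (X'/X)$.
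\end{proof}

For a profinite group $\pi$ let $\pi_{/\C_p}$ be the associated pro-constant group scheme.

\begin{theorem}
\label{components}
{\bf a} \quad There is an exact sequence, compatible with the inclusions among the four categories,
\[
1 \longrightarrow G_X^0 \longrightarrow G_X \stackrel{q}{\longrightarrow} \pi_1 (X,x)_{/\C_p} \longrightarrow 1 \; .
\]
In particular the following diagram commutes and has exact rows and faithfully flat vertical maps:
\[
\xymatrix{
1 \ar[r] & (G^{ss}_{\red})^0 \ar[r] \ar@{>>}[d] & G^{ss}_{\red} \ar[r] \ar@{>>}[d] & \pi_1 (X,x)_{/ \C_p} \ar@{=}[d] \ar[r] & 1 \\
1 \ar[r] & (G^{ps}_{\red})^0 \ar[r] & G^{ps}_{\red} \ar[r] & \pi_1 (X,x)_{/ \C_p} \ar[r] & 1
}
\]
{\bf b} \quad For a pointed Galois covering $\alpha : (X' , x') \to (X,x)$ the functor $\alpha^*$ identifies $G_{X'}$ with the kernel of $G_X \to \Gal (X'/X)_{/\C_p}$. Consequently $G_X^0 = \varprojlim_{X'} G_{X'}$.
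\end{theorem}

\begin{proof}
{\bf a} \quad Put $G = G_X$. The equivalence $\omega_x : \Ch_X \to \Rep G$ matches the commutative algebras in the two categories. For such an algebra $\Ah$ in $\Ch_X$ the trace form $\Ah \to \Ah^*$ is a morphism in $\Ch_X$, so it has constant rank. Hence $\Ah$ is \'etale over $\Oh$ if and only if $\Ah_x$ is \'etale over $\C_p$, that is, if and only if $\Ah_x$ is the algebra of functions on a finite set with a $G$-action. By lemma \ref{push} every finite \'etale $\Oh$-algebra lies in $\Ch_X$. Thus $Y \mapsto Y_x$ is an equivalence from the coverings of $X$ to the finite $G$-sets. As $\C_p$ is algebraically closed, $G / G^0$ is pro-constant, and the finite $G$-sets are the finite continuous sets for this profinite group. Taking automorphism groups of the fibre functors we get $G / G^0 = \pi_1 (X,x)_{/\C_p}$.

The map $q$ is given by the action of $G$ on the fibres of the bundles $\beta_* \Oh$. So it is compatible with the inclusions of categories. (It is dual to the inclusion into $\Ch_X$ of the bundles trivialized by a covering, as in \cite{DW2}.) In the diagram, the left vertical map is a base change of the middle one, hence faithfully flat.

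\noindent {\bf b} \quad The kernel $H$ in question is the stabilizer of $x'$ in the transitive $G$-set $S = X'_x$. By lemma \ref{push}, the functor $\alpha_*$ identifies $\Ch_{X'}$ with the category of $\alpha_* \Oh$-modules in $\Ch_X$. Here we use that a coherent sheaf on $X'_{\C_p}$ with locally free direct image is torsion-free, hence locally free. Under $\omega_x$ these modules become the representations $V = \bigoplus_{y \in S} V_y$ of $G$ whose summands are permuted according to the action on $S$. Such a $V$ is induced from the representation $V_{x'}$ of $H$, and $V \mapsto V_{x'}$ is an equivalence with $\Rep H$. Altogether, $E' \mapsto E'_{x'}$ is an equivalence $\Ch_{X'} \to \Rep H$.

This equivalence respects tensor products and turns $\alpha^*$ into restriction from $G$ to $H$. Indeed, the natural maps $\alpha_* E' \otimes \alpha_* F' \to \alpha_* (E' \otimes F')$ and $E \to \alpha_* \alpha^* E$ are morphisms in $\Ch_X$, so their fibres at $x$ are $G$-equivariant. Therefore $G_{X'} = H$. The intersection of these subgroups over all $X'$ is $\Ker q = G^0$.
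\end{proof}

\end{document}
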